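\documentclass[11pt,leqno,oneside,letterpaper]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}^2}
\newcommand{\id}{\mathit{id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Circular orderability and cyclic covers]{Circular orderability and cyclic covers of 3-manifolds: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ba and Clay proved that the fundamental group of a compact, connected, $\PP$-irreducible $3$-manifold is circularly orderable exactly when the group of some finite cyclic cover is left-orderable. We give a shorter proof, which uses neither central extensions nor the case analysis of the lexicographic construction. Both implications come from writing a circular ordering as the coboundary of a rational-valued function. The values of this function modulo $2$ determine the cover, and their signs left-order its fundamental group.
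\end{abstract}

\maketitle

\section{Introduction}

The L-space conjecture predicts which irreducible rational homology $3$-spheres have left-orderable fundamental group, in terms of taut foliations and of Heegaard Floer homology \cite{BGW, Ju}. Foliations and laminations often give actions of the fundamental group on the circle rather than on the line \cite{CaD}, and the algebraic counterpart of a faithful, orientation-preserving action on the circle is a circular ordering. One therefore wants to know how far a circularly orderable $3$-manifold group can be from left-orderable. Ba and Clay gave the following answer. Here the trivial group counts as left-orderable, and the identity map counts as a finite cyclic cover.

\begin{theorem}[{\cite[Theorem 1.1]{BaC}}]
\label{main}
For a compact, connected, $\PP$-irreducible $3$-manifold $M$, the following are equivalent:
\begin{enumerate}
\item The group $\pi_1(M)$ is circularly orderable.
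\item Some finite cyclic cover of $M$ has left-orderable fundamental group.
\end{enumerate}
\end{theorem}

Their proof first disposes of the case $b_1(M)>0$ by a theorem of Boyer, Rolfsen and Wiest \cite{BRW}. In the remaining case it shows that the integral Euler class of a circular ordering has finite order $k$. It then takes Zheleva's left-ordered central extension of $\pi_1(M)$ \cite{Ze}, embeds it in a second central extension built from $k$ times the Euler cocycle, splits the second extension, and intersects the image of the first with one factor. The converse rests on a separate construction, the lexicographic circular ordering, which is defined in three cases and taken from \cite[Lemma 2.2.12]{Cal}.

We keep the first step, and replace these constructions by the identity
\begin{equation}
\label{primitive}
c(x,y,z) = f(x^{-1}y) + f(y^{-1}z) - f(x^{-1}z) \qquad \mbox{for all } x,y,z \in G.
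\end{equation}
When a circular ordering $c$ of a group $G$ and a function $f : G \rightarrow \Q$ satisfy \eqref{primitive}, we call $f$ a \emph{primitive} of $c$. Directly from the definitions, we show:

\begin{theorem}
\label{algebraic}
A group $G$ admits a circular ordering with a primitive if and only if there is a homomorphism $G \rightarrow \Q/\Z$ with left-orderable kernel.
\end{theorem}

In one direction, the kernel consists of the identity and the elements at which $f$ is an odd integer, and it is ordered by the sign of $f$. In the other we write down $f$ and let \eqref{primitive} define $c$, so that invariance and the cocycle condition are automatic. To deduce Theorem \ref{main} we need only know that $H^2(\pi_1(M);\Q)=0$ when $b_1(M)=0$, which follows from an Euler characteristic count. Apart from textbook topology, the one result we quote is the theorem of \cite{BRW}, which does not involve circular orderings and plays the same role here as in \cite{BaC}.

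The ingredients have precedents. Calegari and Dunfield showed that the commutator subgroup of the group of a rational homology $3$-sphere is left-orderable if the group acts faithfully on the circle preserving orientation \cite[Section 7]{CaD}. Related results appear in \cite[Section 3]{BRW}, \cite[Lemma 4.8]{CG} and \cite[Section 7]{Iv}, and these arguments all work by lifting to a central extension. Mann and Rivas observed that a primitive with values in $\{0,\pm 1\}$ defines a left-ordering of the whole group \cite[Section 2]{MR}; compare \cite[Section 2]{BCG}. Ordering a group by the sign of a function that is additive up to an error of $1$ is an idea of \v{S}uni\'c \cite{Su}, developed in \cite{DS} and under the name of ordering quasi-morphisms in \cite{ARS}. Rational primitives of Euler cocycles are also classical, the Rademacher function being the standard example \cite{BaG}. Finally, the homomorphism we obtain is the one found by Ba and Clay (see Remark \ref{euler}). Our contribution is to notice that the primitive by itself orders the kernel, and that the same formula run backwards proves the converse.

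Section \ref{orderings} recalls the definitions and proves Theorem \ref{algebraic}. In Section \ref{manifolds} we turn to $3$-manifolds and prove Theorem \ref{main}.

\section{Left-orderings and circular orderings}
\label{orderings}

A group $G$ is \emph{left-orderable} if left multiplication preserves some strict total order on $G$. Equivalently, $G$ has a \emph{positive cone}, meaning a subset $P$ that is closed under multiplication and satisfies $G \setminus \{\id\} = P \sqcup P^{-1}$. The corresponding order has $g<h$ when $g^{-1}h \in P$.

We say that $G$ is \emph{circularly orderable} if it has a \emph{circular ordering}, which is a function $c : G^3 \rightarrow \{0, \pm 1\}$ such that, for all $g,w,x,y,z \in G$:
\begin{enumerate}
\item[(C1)] $c(x,y,z)=0$ exactly when two of $x,y,z$ coincide;
\item[(C2)] $c(x,y,z) - c(w,y,z) + c(w,x,z) - c(w,x,y) = 0$;
\item[(C3)] $c(gx,gy,gz) = c(x,y,z)$.
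\end{enumerate}

The next two propositions are the two halves of Theorem \ref{algebraic}.

\begin{proposition}
\label{forward}
Suppose that $f$ is a primitive of a circular ordering $c$ of $G$. Define $\theta : G \rightarrow \Q/\Z$ by $\theta(\id)=0$ and
\[ \theta(g) = \tfrac{1}{2}(1-f(g)) + \Z \quad \mbox{for } g \neq \id. \]
Then $\theta$ is a homomorphism, and $P = \{ g \in \ker\theta \mid f(g)>0 \}$ is a positive cone of $\ker \theta$.
\end{proposition}

\begin{proof}
At the triple $(\id,g,gh)$, equation \eqref{primitive} reads
\begin{equation}
\label{defect}
f(g)+f(h)-f(gh) = c(\id,g,gh).
\end{equation}
By (C1) the right side is $0$ if one of $g,h,gh$ is the identity, and is $\pm 1$ otherwise. In particular $f(\id)=0$ and $f(g^{-1})=-f(g)$.

Consider $\theta(g)+\theta(h)-\theta(gh)$, which clearly vanishes if $g$ or $h$ is the identity. If $gh=\id \neq g$, it is the class of $\frac12(1-f(g))+\frac12(1+f(g))=1$. If none of $g,h,gh$ is the identity, it is the class of the integer $\frac12(1-c(\id,g,gh))$. Thus $\theta$ is a homomorphism.

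An element $g \neq \id$ lies in $\ker\theta$ exactly when $f(g)$ is an odd integer. Since odd integers are nonzero and $f(g^{-1})=-f(g)$, we have $\ker\theta \setminus \{\id\} = P \sqcup P^{-1}$. If $g,h \in P$, then $gh \in \ker\theta$ and \eqref{defect} gives
\[ f(gh) \geq f(g)+f(h)-1 \geq 1, \]
so $gh \in P$.
\end{proof}

\begin{proposition}
\label{backward}
Suppose that $\theta : G \rightarrow \Q/\Z$ is a homomorphism whose kernel has a positive cone $P$. Then $G$ admits a circular ordering with a primitive.
\end{proposition}

\begin{proof}
For $g \neq \id$, let $t(g) \in [0,1]$ represent $\theta(g)$. There is a choice only when $g \in \ker\theta$, and there we take $t=0$ on $P$ and $t=1$ on $P^{-1}$. Set $f(\id)=0$ and $f(g)=1-2t(g)$ for $g \neq \id$, and define $c$ by \eqref{primitive}.

Condition (C3) is immediate, and (C2) holds because the terms cancel in pairs. As $t(g^{-1})=1-t(g)$, we have $f(g^{-1})=-f(g)$, and hence
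\[ c(x,y,z) = f(x^{-1}y)+f(y^{-1}z)+f(z^{-1}x). \]
This vanishes when two of $x,y,z$ coincide. When they are distinct it equals $3-2s$, where
\[ s = t(x^{-1}y)+t(y^{-1}z)+t(z^{-1}x) \in [0,3]. \]
The product of $x^{-1}y$, $y^{-1}z$ and $z^{-1}x$ is the identity, so $s$ is an integer. For the same reason these three elements cannot all lie in $P$, nor all in $P^{-1}$, so $s$ is neither $0$ nor $3$. Therefore $c(x,y,z)=\pm 1$, which proves (C1).
\end{proof}

\begin{remark}
\label{euler}
Although we do not need it, Proposition \ref{forward} also yields \cite[Theorem 2.6]{BaC}: if the Euler class of $c$ has finite order $k$ in $H^2(G;\Z)$, then $G$ maps onto $\Z/k\Z$ with left-orderable kernel.

To see this, let $u$ be the indicator function of $G \setminus \{\id\}$, and for a function $\eta$ on $G$ write $\delta\eta(g,h)=\eta(g)+\eta(h)-\eta(gh)$. The Euler cocycle used in \cite{BaC} is $e(g,h)=\frac12(\delta u(g,h)-c(\id,g,gh))$. Choose $\eta : G \rightarrow \Z$ with $\delta \eta = ke$. Then $f=u-2\eta/k$ satisfies \eqref{defect}, so it is a primitive by (C3), and $\theta = \eta/k + \Z$. The image of $\theta$ is thus cyclic of some order $m$ dividing $k$. The function $m\eta/k$ is integer-valued with coboundary $me$, so $k$ divides $m$, and $m=k$.
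\end{remark}

\section{Fundamental groups of $3$-manifolds}
\label{manifolds}

Recall that a $3$-manifold is \emph{$\PP$-irreducible} if every tamely embedded $2$-sphere bounds a ball and there is no two-sided projective plane. A \emph{finite cyclic cover} of $M$ is the connected cover corresponding to a normal subgroup of $\pi_1(M)$ with finite cyclic quotient. We write $b_i(M)$ for the dimension of $H_i(M;\Q)$.

The result we quote is the following, which goes back to Howie and Short \cite{HS}.

\begin{theorem}[{\cite[Theorem 1.1(1)]{BRW}}]
\label{brw}
If $M$ is a compact, connected, $\PP$-irreducible $3$-manifold with $b_1(M)>0$, then $\pi_1(M)$ is left-orderable.
\end{theorem}

For the other manifolds, a standard count (compare \cite[Lemma 3.3]{BRW}) supplies primitives.

\begin{lemma}
\label{exists}
If $M$ is a compact, connected, $\PP$-irreducible $3$-manifold with $b_1(M)=0$, then every circular ordering of $G = \pi_1(M)$ has a primitive.
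\end{lemma}

\begin{proof}
We first check that $b_2(M)=0$. This is clear if $M$ is a ball. Otherwise $\PP$-irreducibility implies that no component of $\partial M$ is a sphere or a projective plane, so
\[ 1+b_2(M)-b_3(M) = \chi(M) = \tfrac12\chi(\partial M) \leq 0. \]
As $b_3(M) \leq 1$, this forces $b_2(M)=0$. A $K(G,1)$ can be built from $M$ by attaching cells of dimension at least three, so $H^2(G;\Q)$ injects into $H^2(M;\Q)=0$.

Now $H^*(G;\Q)$ is the cohomology of the complex of left-invariant functions $G^{n+1} \rightarrow \Q$ \cite[Sections I.5 and III.1]{Br}. By (C2) and (C3), a circular ordering $c$ is a $2$-cocycle in this complex. It is therefore the coboundary of a left-invariant function on $G^2$. Such a function has the form $(x,y) \mapsto f(x^{-1}y)$, and its coboundary is the right side of \eqref{primitive}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $\pi_1(M)$ is circularly orderable. If $b_1(M)>0$, the trivial cover will do, by Theorem \ref{brw}. If $b_1(M)=0$, then Lemma \ref{exists} and Proposition \ref{forward} give a homomorphism $\theta : \pi_1(M) \rightarrow \Q/\Z$ with left-orderable kernel. Its image is a finitely generated subgroup of $\Q/\Z$, and so is finite cyclic. The cover corresponding to $\ker\theta$ is the one required.

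Conversely, suppose that $M$ has a finite cyclic cover with left-orderable fundamental group. Every finite cyclic group embeds in $\Q/\Z$, so the group of the cover is the kernel of a homomorphism $\pi_1(M) \rightarrow \Q/\Z$. By Proposition \ref{backward}, $\pi_1(M)$ is circularly orderable.
\end{proof}

\begin{remark}
When $b_1(M)=0$, the hypothesis of $\PP$-irreducibility was used only to obtain $b_2(M)=0$. The same proof therefore gives the equivalence in Theorem \ref{main} for every rational homology $3$-sphere, irreducible or not.
\end{remark}

\end{document}
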